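# The high-SNR capacity of multi-antenna phase-noise channels with separate oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanzadi, Durisi and Eriksson bounded the constant term, or *phase-noise number*, in the high-SNR capacity of SIMO and MISO phase-noise channels. We determine both numbers exactly. For a generic channel with $M$ transmit and $N$ receive antennas, we prove that the capacity is
$$\tfrac12\min\{M,\lceil N/2\rceil\}\ln\rho+\varepsilon\ln\ln\rho+O(1),$$
where $\varepsilon=1$ if $N$ is even and $N<2M$, and $\varepsilon=0$ otherwise. This closes the gap in the pre-log left by Yang and Shamai. For $N\ge2M$ we also determine the constant term, under a condition that covers Wiener phase noise.

## 1. Model and results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\circ$ denote the entrywise product. Moduli, arguments, exponentials and integer parts of vectors are taken entrywise. The channel is
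$$Y_t=e^{i\beta_t}\circ G\,(e^{i\alpha_t}\circ X_t)+Z_t .$$
The matrix $G\in\mathbb C^{N\times M}$ is known. All real and imaginary parts of the $Z_t$ are i.i.d. $\mathcal N(0,1)$. The phase noise $\theta_t=(\alpha_t,\beta_t)$ is stationary, and $X,\theta,Z$ are independent.

A common phase can be moved from $\beta_t$ to $\alpha_t$. We therefore **normalize the first receive phase to zero** and regard $\alpha_t\in\mathbb T^M$, $\beta_t\in\mathbb T^{N-1}$. As in [1,4],
$$C(\rho)=\lim_n C_n(\rho),\qquad C_n(\rho)=\tfrac1n\sup I(X^n;Y^n),$$
where the supremum is subject to $\mathbb E\|X^n\|^2\le nA^2$, with $A^2=2\rho$.

For a random $\phi\in\mathbb T^k$, let $K(\phi)=k\ln2\pi-h(\phi)\ge0$ be its divergence from the uniform law. Put
$$\kappa=\lim_n\frac{K(\theta^n)}n,\qquad \Gamma_n=nM\ln2\pi-h(\alpha^n\mid\beta^n),\qquad \Gamma=\lim_n\frac{\Gamma_n}n .$$
By superadditivity, the limits defining $C,\kappa,\Gamma$ exist and are suprema. We use two assumptions.

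- **(A1)** The phase noise has finite entropy rate: $\kappa<\infty$.
- **(A2)** Every square submatrix of $G$ is nonsingular.

Almost every $G$ satisfies (A2). For $M=1$ or $N=1$, it only says that no gain is zero.

### Previously known results

Lapidoth [2] proved $C=\frac12\ln(\rho|G|^2/2)+\kappa+o(1)$ for $M=N=1$.

Khanzadi, Durisi and Eriksson [1, Theorems 2–4] found the pre-log $1/2$ for SIMO and MISO channels and bounded the constant term. They obtained its exact value for a common oscillator, for memoryless SIMO channels, and for MISO channels with i.i.d. oscillators having uniform marginals. They left the tightening of their general bounds open.

Durisi, Tarable and Koch [3] studied the $2\times2$ channel for a restricted class of inputs. The best general result I know is due to Yang and Shamai [4, Theorem 2]. For generic $G$ and finite entropy rate, they showed that the pre-log lies between
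$$\tfrac12\min\{M,\lceil N/2\rceil\}\quad\text{and}\quad\tfrac12\min\{M,(N-2)^++1\}.$$
These bounds differ whenever $4\le N\le2M-2$. For large square systems they differ by a factor close to two.

### New results

**Theorem 1 (all antenna numbers).** Assume (A1) and (A2). Let $d=\min\{M,\lceil N/2\rceil\}$. Let $\varepsilon=1$ if $N$ is even and $N<2M$, and $\varepsilon=0$ otherwise. Then
$$C(\rho)=\frac d2\ln\rho+\varepsilon\ln\ln\rho+O(1).$$

The achievability of the pre-log $d/2$ is due to [4]. The matching converse and the double-logarithmic term are new. That term is present already for $2\times2$.

**Theorem 2 (SIMO).** Let $M=1$ and assume (A2). For every stationary phase noise,
$$\lim_{\rho\to\infty}\Big(C(\rho)-\tfrac12\ln\rho\Big)=\tfrac12\ln\frac{\|G\|^2}2+\Gamma ,$$
where $\Gamma=\infty$ is allowed.

Under (A1), the chain rule shows that the upper bound of [1, Theorem 2] is too large by exactly $I(\beta_0;\beta_{-\infty}^{-1})$. The lower bound is too small by exactly $I(\beta_0;\alpha_{-\infty}^{-1}\mid\beta_{-\infty}^{-1})$, which vanishes for independent Wiener oscillators.

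**Theorem 3 (MISO).** Let $N=1$, $G=(g_1,\dots,g_M)$, and assume (A1) and (A2). For an antenna schedule $s\in\{1,\dots,M\}^n$, write $\alpha[s]=(\alpha_{s_t,t})_{t\le n}$, and set
$$\mathcal Z_n=\Big(\frac2\pi\Big)^{n/2}\int_{\mathbb R_+^n}\max_s\,\exp\Big(K(\alpha[s])-\sum_{t=1}^n\frac{v_t^2}{2|g_{s_t}|^2}\Big)\,dv .$$
Then $z=\lim_n\frac1n\ln\mathcal Z_n$ exists, and
$$C(\rho)=\tfrac12\ln(\rho/2)+z+o(1).$$
For every $n$ we have $0\le z-\frac1n\ln\mathcal Z_n\le\kappa-\frac1nK(\alpha^n)$. In particular, $z=\ln\mathcal Z_1$ for memoryless phase noise.

Suppose the oscillators are independent and each has divergence rate $\kappa_0$. Then $K(\alpha[s])\le n\kappa_0$, so $z=\kappa_0+\ln\max_j|g_j|$. This recovers [1, Theorem 4] without its uniformity assumption.

In general, however, **antenna selection is suboptimal**. Take two memoryless oscillators with $|g_1|>|g_2|$ and one-letter divergences $K_1<K_2$. The two functions under the maximum in $\mathcal Z_1$ cross, so $\mathcal Z_1>\max_j|g_j|e^{K_j}$. An optimal scheme sends small amplitudes from antenna 2 and large amplitudes from antenna 1.

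For the last theorem we need one more assumption.

- **(A3)** Almost every $u\in\mathbb C^M$ is determined by $|Gu|$ up to a unimodular factor.

This holds for generic $G$ when $N\ge2M$; see [7, Theorem 3.4] and [8, Theorem 1.2].

For $r\in(0,\infty)^M$ and $\psi\in\mathbb T^M$, let $V(r,\psi)=|G(e^{i\psi}\circ r)|$. Let $\Pi$ be the orthogonal projector onto the complement of the column space of $\partial_\psi V$. With $\psi$ uniform, define
$$\mathcal I(r,\psi)=(\partial_rV)^{\top}\Pi\,\partial_rV,\qquad w(r)=\exp\big(\tfrac12\mathbb E_\psi\ln\det\mathcal I(r,\psi)\big).$$
The function $w$ is bounded and homogeneous of degree zero. Put $\bar w=\mathbb E\,w(|W|)$ for $W\sim\mathcal N(0,I_M)$.

**Theorem 4 (MIMO phase-noise number).** Let $N\ge2M$ and assume (A1)–(A3). Suppose that, at a fixed time, the vector $(\alpha_{j,t}-\alpha_{1,t})_{j\ge2}$ is uniform on $\mathbb T^{M-1}$, as it is for independent stationary Wiener oscillators. Then $\bar w>0$ and
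$$C(\rho)=\frac M2\ln\frac{\rho}{2M}+\ln\bar w+\Gamma+o(1).$$

We do not determine the constant term for $2\le N<2M$.

**Sources of ideas.** The duality method, the inequality behind Lemma 1 and the use of log-uniform inputs come from [2,5]. The dimension count for the achievable pre-log and the device of revealing the strongest antenna are in [4]. Theorem 2 is an analogue of the SIMO fading number of [6], a connection suggested in [1]. The weight $w$ is a Jeffreys-type prior with nuisance parameters, in the spirit of [9].

## 2. Tools

We use three standard facts.

- Mutual information is lower semicontinuous under convergence in law.
- $I(X,X';Y)\ge I(X;Y)+I(X';Y)$ when $X,X'$ are independent.
- A nonnegative integer variable of mean $\mu$ has entropy at most $1+\ln(1+\mu)$.

Constants in $O(1)$ never depend on $\rho$ or on the input.

**Lemma 1.** Under (A1), $C_n\le C\le C_n+\kappa-K(\theta^n)/n$.

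*Proof.* The first inequality is superadditivity. For the second, treat blocks of length $n$ as letters $b=1,\dots,\ell$. Then
$$I(X^\ell;Y_b\mid Y^{b-1})\le I(X_b,\theta^{b-1};Y_b)\le I(X_b;Y_b)+I(\theta^{b-1};\theta_b).$$
In the original indexing, the last terms sum to $K(\theta^{n\ell})-\ell K(\theta^n)$. Use the concavity of $C_n$ in $\rho$, divide by $n\ell$, and let $\ell\to\infty$. ∎

**Lemma 2.** For scalar noise $Z$ and $v\ge0$, we have $h(|v+Z|)\ge-\ln3$. Also, $h(|v+Z|)\to\frac12\ln2\pi e$ as $v\to\infty$.

*Proof.* The density is $se^{-(s^2+v^2)/2}I_0(sv)$. Since $e^{-x}I_0(x)\le\min(1,x^{-1/2})$, its value at $s=v+u$ is at most $2(1+|u|)e^{-u^2/2}\le3$. Since $e^{-x}I_0(x)\sim(2\pi x)^{-1/2}$, this value tends to the standard normal density at $u$. Apply dominated convergence. ∎

In the next lemma and in Section 3 we consider one channel use, and subscripts denote antennas. Put
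$$V=|G(e^{i\alpha}\circ X)|,\qquad Q=\lfloor V\rfloor,\qquad S=|Y|.$$

**Lemma 3.** Under (A1), for every input of finite power, including deterministic inputs,
$$h(S)=H(Q)+O(1),\qquad h(\angle Y\mid S,X)\ge N\ln2\pi-\kappa,$$
$$I(X;Y)=H(Q)-H(Q\mid X)+O(1).$$

*Proof.* Since $|S_k-Q_k|\le|Z_k|+1$, both $H(Q\mid S)$ and $h(S\mid Q)$ are bounded above. By Lemma 2, $h(S\mid Q)\ge h(S\mid X,\theta)\ge-N\ln3$. The first claim follows from $h(S)=H(Q)+h(S\mid Q)-H(Q\mid S)$.

Let $\gamma=(\beta_k+\alpha_1)_{k\le N}$ and $\delta=(\alpha_j-\alpha_1)_{j\ge2}$. The map $\theta\mapsto(\gamma,\delta)$ is an automorphism of the torus. The noise $Z'=e^{-i\gamma}\circ Z$ is independent of $(X,\theta)$, and both $S$ and $\angle Y-\gamma$ are functions of $(X,\delta,Z')$. Hence
$$h(\angle Y\mid S,X,\delta)\ge h(\gamma\mid\delta)\ge N\ln2\pi-\kappa. \tag{1}$$
This gives the second claim, and also $I(X;S)\le I(X;Y)\le I(X;S)+\kappa$. For the third claim, apply the first to $X$ and to each of its values. ∎

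**Lemma 4.** Let $\xi_1,\dots,\xi_k$ be independent. Suppose each is either real standard normal or of the form $e^{i\phi_j}$. Let $p$ be a polynomial, with negative powers of the unimodular variables allowed, and let $c$ be any of its coefficients. Then
$$\mathbb E\ln|p(\xi)|\ge\ln|c|-c_0\Big(1+\sum_jK(\phi_j)\Big),$$
where $c_0$ depends only on $k$ and the degrees of $p$.

Consequently, if $\xi$ is a standard normal vector and $\Lambda$ is a semialgebraic function defined almost everywhere, then $\mathbb E\ln(1+|\Lambda(\xi)|)<\infty$.

*Proof.* For scalar $\xi$ and any $z\in\mathbb C$,
$$\ln|\xi-z|\ge\ln(1+|z|)-\ln(1+|\xi|)-\ln(1+|\xi-z|^{-1}).$$
In the normal case, the last two logarithms have expectations bounded uniformly in $z$. For $\xi=e^{i\phi}$, the Donsker–Varadhan inequality gives
$$\mathbb E\ln(1+|\xi-z|^{-1})\le2K(\phi)+2\ln\int_0^{2\pi}(1+|e^{it}-z|^{-1})^{1/2}\frac{dt}{2\pi},$$
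and the integral is bounded uniformly in $z$.

Every coefficient of $b\prod_l(\xi-z_l)$ has modulus at most $|b|\prod_l(1+|z_l|)$. This proves the case $k=1$. The general case follows by integrating one variable at a time.

Finally, the graph of $\Lambda$ satisfies a polynomial equation $\sum_{l\le m}p_l(\xi)\Lambda^l=0$ with $p_m\not\equiv0$. Thus $|\Lambda|\le1+\max_l|p_l/p_m|$ almost everywhere, and the first part applies to $p_m$. ∎

**Lemma 5.** Let $\xi$ have a density on $\mathbb R^k$ or $\mathbb T^k$. Suppose that, on an open set of probability one, a map $f$ into $\mathbb R^k$ is smooth, has Jacobian determinant $J\ne0$, and is at most $m$-to-one. If $h(\xi)$ and $\mathbb E\ln|J|$ are finite, then
$$H(\lfloor f(\xi)\rfloor)\ge h(\xi)+\mathbb E\ln|J|-\ln m .$$

*Proof.* Partition the set into $m$ Borel sets on which $f$ is injective, and let $T$ label the set containing $\xi$. Then
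$$H(\lfloor f(\xi)\rfloor)\ge h(f(\xi))\ge h(f(\xi)\mid T)=h(\xi\mid T)+\mathbb E\ln|J|,$$
and $h(\xi\mid T)\ge h(\xi)-\ln m$. ∎

We will bound $m$ by Bézout's theorem: $k$ quadratic equations in $k$ unknowns have at most $2^k$ nonsingular solutions.

**Duality.** Fix $n$ and $k$, and define $a$ by $ka^2=nA^2$. Given output laws $q_a$, put
$$\mathcal D(a,x)=D(P_{Y^n|X^n=x}\,\|\,q_a)-k\ln\frac a2-\frac12\Big(\frac{\|x\|^2}{a^2}-k\Big).$$
Since $I(X^n;Y^n)\le\mathbb E\,D(P_{Y^n|X^n}\|q_a)$, we have
$$nC_n\le k\ln(a/2)+\sup_x\mathcal D(a,x). \tag{2}$$
To bound the limit superior of this supremum, it suffices to consider sequences $(a,x)$ with $a\to\infty$ along which either $\|x\|/a\to\infty$ or $x/a$ converges. Degenerate sequences will be handled with the density
$$f_*(v)=\prod_{j\le k}\frac{e^{-v_j}}{\sqrt{\pi v_j}}\quad\text{on }\mathbb R_+^k .$$

## 3. Proof of Theorem 1

By Lemma 1 with $n=1$ and Lemma 3, it suffices to maximize $H(Q)-H(Q\mid X)$ subject to $\mathbb E\|X\|^2\le A^2$.

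### 3.1 The entropy created by the transmit oscillators

**Lemma 6.** Let $r_1\ge\dots\ge r_M$ be the ordered moduli of the entries of $x$, and let $m\le\min(M,N+1)$. Then
$$H(Q\mid X=x)\ge\sum_{j=2}^m\ln^+r_j-O(1).$$

*Proof.* Relabel the antennas so that $r_j=|x_j|$. By discarding terms that vanish, we may assume $m\ge2$ and $r_m>1$. Put $u=e^{i\alpha}\circ x$ and $y=Gu$. Then
$$\frac{\partial V_k^2}{\partial\alpha_j}=i\big(\bar y_kG_{kj}u_j-y_k\overline{G_{kj}u_j}\big).$$
Let $\Delta$ be the determinant of these entries for $1\le k<m$ and $2\le j\le m$.

As a Laurent polynomial in $e^{i\alpha_1}$, each entry has top degree one, with coefficient $-iG_{k1}x_1\overline{G_{kj}u_j}$. So the coefficient of $e^{i(m-1)\alpha_1}$ in $\Delta$ has modulus
$$r_1^{m-1}r_2\cdots r_m\ \prod_{k<m}|G_{k1}|\ \big|\det(G_{kj})_{k<m,\,2\le j\le m}\big| .$$
The factors involving $G$ are nonzero by (A2).

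Apply Lemma 4 conditionally on $\alpha_2,\dots,\alpha_M$. The conditional value of $K(\alpha_1)$ averages to at most $\kappa$, so
$$\mathbb E\ln|\Delta|\ge(m-1)\ln r_1+\sum_{j=2}^m\ln r_j-O(1).$$

The map $(\alpha_2,\dots,\alpha_m)\mapsto(V_1,\dots,V_{m-1})$ has Jacobian $\Delta/\prod_{k<m}2V_k$, and $V_k=O(r_1)$. On $\{\Delta\ne0\}$ it is at most $4^{m-1}$-to-one, by Bézout's theorem in the variables $\cos\alpha_j,\sin\alpha_j$. Apply Lemma 5 conditionally on the remaining transmit phases. The conditional entropy of $(\alpha_2,\dots,\alpha_m)$ is at least $-\kappa$, which completes the proof. ∎

### 3.2 Converse

The idea is to describe the $d$ strongest inputs only up to the scale of the next strongest.

Let $R_1\ge\dots\ge R_M$ be the ordered input moduli, and set $R_{M+1}=0$. Let $\psi_j$ be the argument of the corresponding entry of $e^{i\alpha}\circ X$. Put
$$L=\lceil\ln^+R_{d+1}\rceil,\qquad\lambda=e^L .$$
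Then $\max(1,R_{d+1})\le\lambda\le e\max(1,R_{d+1})$. Let $T$ consist of the following data, whose entropies we bound in turn.

1. The ordering permutation and $L$. These cost $H(L)+O(1)$.

2. The integers $\lfloor R_j/\lambda\rfloor$ for $j\le d$. Given $L$, each costs at most
$$1+\mathbb E\ln\Big(1+\frac{\mathbb E[R_j\mid L]}\lambda\Big)\le1+\ln(\mathbb E\lambda+\mathbb ER_j)-\mathbb EL\le\ln A-\mathbb EL+O(1).$$

3. For $2\le j\le d$, the arc containing $\psi_j-\psi_1$ when $\mathbb T$ is cut into $1+\lfloor R_j/\lambda\rfloor$ equal arcs. There are at most $(e+1)\max(1,R_j)/\lambda$ arcs. Given the earlier data, each index therefore costs at most $\mathbb E\ln^+R_j-\mathbb EL+O(1)$.

The data $T$ determine $e^{i\alpha}\circ X$ up to a common phase and an error $O(\lambda)$. Hence they determine $V$ up to $O(\lambda)$, and $H(Q\mid T)\le N\,\mathbb EL+O(1)$. Adding the bounds gives
$$H(Q)\le d\ln A+\sum_{j=2}^d\mathbb E\ln^+R_j+H(L)+(N-2d+1)\mathbb EL+O(1). \tag{3}$$

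If $M=d$, then $L=0$. Combining (3) with Lemma 6 for $m=d$ gives $H(Q)-H(Q\mid X)\le d\ln A+O(1)$.

If $M>d$, then $N\in\{2d-1,2d\}$, and Lemma 6 applies with $m=d+1$. Since $\ln^+R_{d+1}\ge L-1$ and $H(L)\le1+\ln(1+\mathbb EL)$, we obtain
$$H(Q)-H(Q\mid X)\le d\ln A+\ln(1+\mathbb EL)+(N-2d)\mathbb EL+O(1).$$
For $N=2d-1$, this is at most $d\ln A+O(1)$. For $N=2d$, it is at most $d\ln A+\ln\ln A+O(1)$, because $\mathbb EL\le\ln A+O(1)$. This proves the converse.

### 3.3 Achievability

Use the first $d+\varepsilon$ transmit antennas and the first $p=2d-1+\varepsilon\le N$ receive antennas. Below, $Q$ refers to this subchannel. When $\varepsilon=0$, the variables $s,\zeta,B$ are absent.

For $u\in\mathbb C^d$, $s\in\mathbb R$ and $|\zeta|=1$, define
$$F_k(u,s)=\Big|\sum_{j\le d}G_{kj}u_j+\varepsilon G_{k,d+1}\zeta s\Big|^2,\qquad k\le p .$$

**Lemma 7.** For some $(u,\zeta)$, the differential of $F$ in the $p+1$ real variables $(\operatorname{Re}u,\operatorname{Im}u,s)$ has rank $p$ at $s=0$.

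*Proof.* Put $y_k=\sum_{j\le d}G_{kj}u_j$ and $y'_k=\sum_{j\le d}\bar G_{kj}u'_j$, with $u'=\bar u$. In the coordinates $(u,s,\bar u)$, row $k$ of the differential is
$$\big((y'_kG_{kj})_{j\le d},\quad \zeta y'_kG_{k,d+1}+\zeta^{-1}y_k\bar G_{k,d+1},\quad (y_k\bar G_{kj})_{j\le d}\big).$$
Suppose all $p\times p$ minors vanish identically. They then vanish when $u$ and $u'$ are independent variables. They also vanish when the middle column is replaced by its coefficient of $\zeta$. Thus the rows
$$\big(y'_k(G_{kj})_{j\le d+\varepsilon},\quad y_k(\bar G_{kj})_{j\le d}\big),\qquad k\le p,$$
are dependent for all $u,u'$.

By (A2), we can choose $u$ so that $y_k=0$ exactly for $1\le k\le d-1$, and $u'$ so that $y'_k=0$ exactly for $d\le k\le2d-2$. The $d+\varepsilon$ rows with $y'_k\ne0$ have independent first blocks. The other $d-1$ rows have zero first blocks and independent second blocks. So the rows are independent, a contradiction. ∎

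Choose $p$ of the real variables whose Jacobian $J(u,s,\zeta)$ is not identically zero at $s=0$. The omitted variable is a coordinate of $u$. Indeed, $F(\cdot,0)$ is invariant under a common rotation of $u$, so the $2d$ columns belonging to $u$ are dependent.

View $J$ as a polynomial in $\operatorname{Re}u,\operatorname{Im}u,\zeta^{\pm1}$. There is $\tau\in(0,1]$ such that one of its coefficients is bounded away from zero for $0\le s\le\tau$.

Let $a=A/\sqrt{2d+1}$, and take independent inputs as follows.

- For $j\le d$, the real and imaginary parts of $X_j$ are independent $\mathcal N(0,a^2)$.
- If $\varepsilon=1$, then $X_{d+1}$ has uniform phase and an independent modulus $B$, with $\ln B$ uniform on $[0,\ln(\tau a)]$.

The power constraint holds. Moreover, $e^{i\alpha}\circ X=(aU,B\zeta)$, where $U$ is standard normal in $\mathbb R^{2d}$, $\zeta$ is uniform on the circle, and $U,B,\zeta$ are independent.

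Given $X$, locating each $\alpha_j-\alpha_1$ among $1+\lfloor|X_j|\rfloor$ equal arcs determines $V$ up to $O(1)$. Hence
$$H(Q\mid X)\le(d-1)\ln a+\varepsilon\,\mathbb E\ln B+O(1).$$

Next, $V=a\sqrt{F(U,B/a)}$. Its Jacobian with respect to the $2d-1$ chosen coordinates of $U$, together with $B$, is $a^{2d-1}J/\prod_k2\sqrt{F_k}$. Lemma 4, applied given $B$, yields $\mathbb E\ln|J|\ge-O(1)$. Also $\mathbb E\ln F_k\le O(1)$.

Apply Lemma 5 with $m=2^p$, conditionally on $\zeta$ and the omitted coordinate. This gives
$$H(Q)\ge(2d-1)\ln a+\varepsilon h(B)-O(1).$$
Since $h(B)=\mathbb E\ln B+\ln\ln(\tau a)$, we conclude that
$$H(Q)-H(Q\mid X)\ge d\ln A+\varepsilon\ln\ln A-O(1).$$
Theorem 1 follows. ∎

## 4. Proof of Theorem 2

Put $\sigma=\|G\|A$. We must show that $C-\ln(\sigma/2)\to\Gamma$.

**Converse.** Reveal $\Omega_t=(\angle X_t+\alpha_t,\beta_t)$ to the receiver. Since $\beta^n$ is independent of $X^n$, we have $I(X^n;\Omega^n)\le\Gamma_n$.

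Given $\Omega^n$, a sufficient statistic is $T_t=\|G\||X_t|+W_t$, $t\le n$. Here the $W_t$ are i.i.d. standard normal and independent of $(X,\theta)$. Thus
$$I(X^n;Y^n)\le\Gamma_n+\sum_t h(T_t)-\tfrac n2\ln2\pi e .$$
Bound $h(T_t)$ by cross-entropy with the density proportional to $e^{-y^2/(2\sigma^2)}$ for $y\ge0$ and to $e^{-y^2/(2\sigma)}$ for $y<0$. Since $T_t^2\le W_t^2$ when $T_t<0$,
$$\frac1n\sum_th(T_t)\le\ln\Big(\sqrt{\tfrac\pi2}\,(\sigma+\sqrt\sigma)\Big)+\frac{\sigma^2+1}{2\sigma^2}+\frac1{2\sigma}.$$
Therefore $C\le\ln(\sigma/2)+\Gamma+o(1)$.

**Achievability.** Fix $n$. Let $X_t=Av_te^{i\Phi_t}$, with $v_t$ standard half-normal, $\Phi_t$ uniform, and all of these independent. Then
$$I(X^n;Y^n)\ge nI(v_1;Y_1)+I(\Phi^n;Y^n).$$
The error $\|Y_1\|-\sigma v_1$ is bounded in modulus by $\|Z_1\|$ and converges almost surely to a standard normal variable. Its second moment therefore tends to one, and
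$$I(v_1;Y_1)\ge h(\sigma v_1)-\tfrac12\ln2\pi e-o(1)=\ln(\sigma/2)-o(1).$$
The almost sure limit of $Y^n/A$ determines $\Omega^n$. Lower semicontinuity gives $\liminf I(\Phi^n;Y^n)\ge I(\Phi^n;\Omega^n)=\Gamma_n$. Now use $C\ge C_n$ and let $n\to\infty$. ∎

## 5. Proof of Theorem 3

By Lemma 1, all assertions follow once we prove, for each fixed $n$,
$$nC_n=n\ln(A/2)+\ln\mathcal Z_n+o(1). \tag{4}$$
Let $f$ be the probability density proportional to the integrand of $\mathcal Z_n$. Let $s(v)$ be the first maximizing schedule. Write $K_v$ for $K(\alpha[s])$ evaluated at $s=s(v)$, and put $c(v)=\sum_tv_t^2/|g_{s_t(v)}|^2$.

**Achievability.** Let $v\sim f$. Multiplying the quadratic term in $\mathcal Z_n$ by $\lambda>0$ multiplies the integral by $\lambda^{-n/2}$. Keeping the schedule $s(v)$ and using Jensen's inequality gives
$$\lambda^{-n/2}\ge\mathbb E\,e^{-(\lambda-1)c(v)/2}\ge e^{-(\lambda-1)\mathbb Ec(v)/2}.$$
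Equality holds at $\lambda=1$, so $\mathbb Ec(v)=n$. Consequently
$$h(v)=\ln\mathcal Z_n+\tfrac n2\ln(\pi e/2)-\mathbb EK_v .$$

At time $t$, use only antenna $s_t(v)$ and send $Av_te^{i\Phi_t}/g_{s_t(v)}$, with independent uniform phases $\Phi_t$. This meets the power constraint. As in Section 4,
$$I(v;Y^n)\ge n\ln A+h(v)-\tfrac n2\ln2\pi e-o(1),$$
$$\liminf I(\Phi^n;Y^n\mid v)\ge I(\Phi^n;\Phi^n+\alpha[s(v)]\mid v)=\mathbb EK_v .$$
Adding these proves the lower bound in (4).

**Converse.** Use (2) with $k=n$ and $a=A$. Fix $\eta\in(0,1)$ and put $f_\eta=(1-\eta)f+\eta f_*$. Under $q_a$, let the output have moduli $av$ with $v\sim f_\eta$, and independent uniform phases. For a fixed input $x$, write $S=|Y^n|$ and $\Theta=\angle Y^n$. Then
$$D(P_{Y^n|x}\|q_a)=n\ln(2\pi a)-h(S,\Theta)-\mathbb E\ln f_\eta(S/a). \tag{5}$$

Let $b_t$ be the second largest modulus in $x_t$, or $0$ if $M=1$. By Lemmas 3 and 6,
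$$h(S,\Theta)\ge\sum_t\big[h(S_t,\Theta_t)-I(\alpha_t;\alpha^{t-1})\big]\ge\sum_t\ln^+b_t-O(1).$$
Put $\mu_t=\mathbb ES_t/a=O((1+\|x_t\|)/a)$. Since $f_\eta\ge\eta f_*$, Jensen's inequality gives
$$-\mathbb E\ln f_\eta(S/a)\le-\ln\eta+\sum_t\big(\mu_t+\tfrac12\ln(\pi\mu_t)\big).$$
These two bounds show that $\mathcal D\to-\infty$ if $\|x\|/a\to\infty$. The same holds if $x/a\to\xi$ and some $\xi_t$ is zero or has at least two nonzero entries.

It remains to treat $x/a\to\xi$ where each $\xi_t$ has exactly one nonzero entry, at position $s_t$. Let $\delta$ collect the differences $\alpha_{j,t}-\alpha_{s_t,t}$ for $j\ne s_t$.

The noiseless output moduli are functions of $\delta$ and tend to infinity uniformly. So $h(S\mid\delta)\to\frac n2\ln2\pi e$ by Lemma 2. The argument for (1) gives $h(\Theta\mid S,\delta)\ge h(\alpha[s]\mid\delta)$. Hence
$$h(S,\Theta,\delta)\ge h(\alpha[s],\delta)+\tfrac n2\ln2\pi e-o(1).$$
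Also, $\Theta$ converges almost surely to $\alpha[s]$ plus a constant. Lower semicontinuity of $I(\delta;\Theta)$ gives
$$h(\delta\mid S,\Theta)\le h(\delta\mid\Theta)\le h(\delta\mid\alpha[s])+o(1).$$
Subtracting, we get $h(S,\Theta)\ge h(\alpha[s])+\frac n2\ln2\pi e-o(1)$.

Finally, bound the maximum in $f$ from below by its term for the schedule $s$:
$$-\mathbb E\ln f_\eta(S/a)\le\ln\frac{\mathcal Z_n}{1-\eta}+\frac n2\ln\frac\pi2-K(\alpha[s])+\frac{\|\xi\|^2}2+o(1).$$
Substitution into (5) yields $\limsup\mathcal D\le\ln\mathcal Z_n-\ln(1-\eta)$. Letting $\eta\to0$ proves (4). ∎

## 6. Proof of Theorem 4

Put $a=A/\sqrt M$. We must show that $C-M\ln(a/2)\to\ln\bar w+\Gamma$. For $\omega=(\psi,\beta)$, write
$$\Psi(r,\omega)=e^{i\beta}\circ G(e^{i\psi}\circ r)\in\mathbb R^{2N}.$$
We also write $\mathcal I(u)$ for $\mathcal I(|u|,\angle u)$.

### 6.1 Achievability

**Stability of phase retrieval.** By (A3) and Lemma 7, almost every $u$ has the following properties:

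- The entries of $u$ and $Gu$ are nonzero.
- The vector $|Gu|$ determines $u$ up to a common phase.
- The map $u\mapsto|Gu|$ has rank $2M-1$ at $u$.

For such $u$, the matrix $\mathcal I(u)$ is positive definite. There is also a least finite $\Lambda(u)$ such that
$$\min_{c\in\mathbb T}\|u'-e^{ic}u\|\le\Lambda(u)\,\big\||Gu'|-|Gu|\big\|\quad\text{for all }u' .$$
Near the orbit of $u$, this follows from the rank condition. For large $u'$, it follows from the injectivity of $G$. On the remaining compact set, it follows from uniqueness and continuity.

Both $\Lambda$ and $1/\det\mathcal I$ are semialgebraic. A vector with independent half-normal moduli and uniform phases is a semialgebraic function of a standard normal vector in $\mathbb R^{3M}$. By Lemma 4, $\ln(1+\Lambda)$ and $\ln\det\mathcal I$ are integrable under this law. In particular, $\bar w>0$.

**The input.** Take i.i.d. inputs $X=av\circ e^{i\Phi}$, where $\Phi$ is uniform and independent of $v$, and $v$ has density
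$$f(v)=\bar w^{-1}w(v)\,(2/\pi)^{M/2}e^{-\|v\|^2/2}\quad\text{on }\mathbb R_+^M. \tag{6}$$
Because $w$ is bounded, the integrability just proved persists. Because $w$ is homogeneous of degree zero, $\mathbb E\|v\|^2=M$. So the power constraint holds, and
$$h(v)+\mathbb E\ln w(v)=\ln\bar w+\tfrac M2\ln(\pi e/2). \tag{7}$$

**The moduli.** Let $u=v\circ e^{i\psi}$ with $\psi=\Phi+\alpha$, and let $S=|Y|$. Let $\hat u$ be a measurable minimizer of $\|a|G\hat u|-S\|$, and put $\hat v=|\hat u|$. Minimality gives $a\||G\hat u|-|Gu|\|\le2\|Z\|$. Therefore
$$a\|\hat v-v\|\le a\min_c\|\hat u-e^{ic}u\|\le2\Lambda(u)\|Z\|. \tag{8}$$

Almost surely, $S=a|Gu|+W+o(1)$, where $W\sim\mathcal N(0,I_N)$ is independent of $u$. Let $P$ be the derivative of $|Gu|$ in the coordinates $(v,\psi_2-\psi_1,\dots,\psi_M-\psi_1)$. By (8) and the least-squares normal equations, $a$ times the estimation error in these coordinates tends to $(P^\top P)^{-1}P^\top W$. By the Schur complement formula, the limit of $a(\hat v-v)$ has conditional law $\mathcal N(0,\mathcal I(u)^{-1})$.

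Bound $h(av\mid S)$ by cross-entropy with a mixture of two densities:

- with weight $1-\eta$, the density $\mathcal N(a\hat v,\mathcal I(\hat u)^{-1})$, using identity covariance if the inverse is undefined;
- with weight $\eta$, a product of standard Cauchy densities centered at $a\hat v$.

By (8), the negative log-density at $av$ is at most $-\ln\eta+M\ln\big(\pi(1+4\Lambda^2\|Z\|^2)\big)$, which is integrable. The reverse Fatou lemma, followed by $\eta\to0$, gives
$$\limsup h(av\mid S)\le\tfrac M2\ln2\pi e-\mathbb E\ln w(v).$$
Together with (7), this gives $I(v;Y)\ge M\ln(a/2)+\ln\bar w-o(1)$.

**The phases.** The limit of $Y_t/a$ almost surely determines $(\Phi_t+\alpha_t,\beta_t)$. Indeed, its moduli determine $u_t$ up to a common phase, its first entry fixes that phase, and its other entries then give $\beta_t$. Hence $\liminf I(\Phi^n;Y^n)\ge\Gamma_n$. As in Section 4,
$$C\ge M\ln(a/2)+\ln\bar w+\Gamma_n/n-o(1)$$
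for every $n$, which proves achievability.

### 6.2 Converse

**A regularized weight.** Fix $\tau>0$. Let $\Psi_r,\Psi_\omega$ be the derivative matrices of $\Psi$ at $(v,\omega)$, and define
$$B=-\Psi_\omega^\top(\Psi_\omega\Psi_\omega^\top+\tau I)^{-1}\Psi_r,$$
$$L=\Psi_r+\Psi_\omega B=\tau(\Psi_\omega\Psi_\omega^\top+\tau I)^{-1}\Psi_r .$$
These matrices are smooth, and $L$ has rank $M$ because $G$ is injective. Changing $\beta$, or shifting all $\psi_j$ equally, acts orthogonally on $\mathbb R^{2N}$. So $L^\top L$ depends only on $v$ and the differences $\psi_j-\psi_1$.

As $\tau\downarrow0$, $L^\top L$ decreases to the Gram matrix of the columns of $\Psi_r$ projected off the range of $\Psi_\omega$. When all outputs are nonzero, that range contains all $N$ angular directions in $\mathbb C^N$, so the limit is $\mathcal I$. Thus
$$w_\tau(v)=\exp\big(\tfrac12\mathbb E_\psi\ln\det L^\top L\big)$$
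is positive, continuous, uniformly bounded, and decreases to $w(v)$. Its half-normal mean $\bar w_\tau$ decreases to $\bar w$.

**The output law.** Fix $n$ and $\eta\in(0,1)$, and let $k=nM$. Extend $\Psi$ to blocks letter by letter, so that $B$ and $L$ become block diagonal. Let $f_\tau$ be the density (6) with $w_\tau$ in place of $w$, and put $\tilde f=(1-\eta)f_\tau^{\otimes n}+\eta f_*$.

Choose a positive continuous density $\tilde p$ with $D(P_{\beta^n}\|\tilde p)\le\eta$. One exists because $h(\beta^n)$ is finite: truncate the density of $\beta^n$ above and below, approximate it boundedly by continuous functions, and normalize. Put $p_0(\psi,\beta)=(2\pi)^{-k}\tilde p(\beta)$. Let $q_a$ be the law of $\Psi(av,\omega)+Z$, with $v\sim\tilde f$ and $\omega\sim p_0$ independent.

For a fixed input $x$, put $r=|x|$, and let $p_x$ be the density of $\omega=(\angle x+\alpha^n,\beta^n)$. Then $D(p_x\|p_0)\le\Gamma_n+\eta$. With $\varphi$ denoting the noise density, the output density is
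$$\int p_x(\omega)\,\varphi(y-\Psi(r,\omega))\,d\omega .$$

**Degenerate sequences.** In the integral defining $q_a$, keep only $av=r+b$ with $b\in[0,1]^k$. The map $\Psi$ is linear in $r$, and $f_*$ decreases in each coordinate. The log-sum inequality and Jensen's inequality therefore give
$$D(P_{Y^n|x}\|q_a)\le k\ln a-\ln f_*\big((r+\mathbf 1)/a\big)+O(1).$$
Thus $\mathcal D\to-\infty$ if $\|x\|/a\to\infty$, or if $x/a$ tends to a vector with a zero entry.

**The remaining sequences.** Suppose $x/a$ converges and $r/a\to\xi\in(0,\infty)^k$. Evaluate $B(\omega)$ and $L(\omega)$ at $v=\xi$, and fix $T>0$. In the integral defining $q_a$, keep only $av=r+b$ with $\|b\|\le T$, and substitute
$$\omega\mapsto\omega+B(\omega)b/a .$$
For large $a$, this is a diffeomorphism of the torus with Jacobian $1+o(1)$. Uniformly in $\omega$ and $b$,
$$\Psi\big(r+b,\ \omega+B(\omega)b/a\big)=\Psi(r,\omega)+L(\omega)b+o(1).$$
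By the continuity and positivity of $\tilde f$ and $p_0$,
$$q_a(y)\ge(1-o(1))\frac{\tilde f(\xi)}{a^k}\int p_0(\omega)\int_{\|b\|\le T}\varphi\big(y-\Psi(r,\omega)-Lb-o(1)\big)\,db\,d\omega .$$
The log-sum inequality in $\omega$ now gives
$$D(P_{Y^n|x}\|q_a)\le\Gamma_n+\eta+k\ln a-\ln\tilde f(\xi)-\mathbb E\ln\int_{\|b\|\le T}e^{\langle Z,Lb\rangle-\|Lb\|^2/2}\,db+o(1).$$
By continuity, we may evaluate the expectation with $\angle x$ replaced by its limit. As $T\to\infty$, it increases to
$$\tfrac k2\ln2\pi e-\tfrac12\mathbb E\ln\det L^\top L=\tfrac k2\ln2\pi e-\sum_t\ln w_\tau(\xi_t).$$
The equality uses the uniformity of the transmit phase differences at each time.

Since $\tilde f\ge(1-\eta)f_\tau^{\otimes n}$, the terms $\ln w_\tau(\xi_t)$ cancel, and
$$\limsup\mathcal D\le\Gamma_n+n\ln\bar w_\tau+\eta-\ln(1-\eta).$$
Let $\eta,\tau\to0$. By (2) and Lemma 1,
$$\limsup_{\rho\to\infty}\big(C-M\ln(a/2)\big)\le\ln\bar w+\frac{\Gamma_n}n+\kappa-\frac{K(\theta^n)}n .$$
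Letting $n\to\infty$ completes the proof. ∎

## References

1. M. R. Khanzadi, G. Durisi and T. Eriksson, "Capacity of SIMO and MISO phase-noise channels with common/separate oscillators," *IEEE Trans. Commun.* 63 (2015); arXiv:1409.0561.
2. A. Lapidoth, "On phase noise channels at high SNR," *IEEE Information Theory Workshop*, 2002.
3. G. Durisi, A. Tarable and T. Koch, "On the multiplexing gain of MIMO microwave backhaul links affected by phase noise," *IEEE ICC*, 2013, 3209–3214.
4. S. Yang and S. Shamai (Shitz), "On the multiplexing gain of discrete-time MIMO phase noise channels," *IEEE Trans. Inf. Theory* 63(4) (2017); arXiv:1603.05584.
5. A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory* 49 (2003).
6. A. Lapidoth and S. M. Moser, "The fading number of single-input multiple-output fading channels with memory," *IEEE Trans. Inf. Theory* 52 (2006).
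7. R. Balan, P. Casazza and D. Edidin, "On signal reconstruction without noisy phase," arXiv:math/0412411.
8. M. Huang, Y. Rong, Y. Wang and Z. Xu, "Almost everywhere generalized phase retrieval," arXiv:1909.08874.
9. B. S. Clarke and A. R. Barron, "Jeffreys' prior is asymptotically least favorable under entropy risk," *J. Statist. Plann. Inference* 41 (1994).
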